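\documentclass[onecolumn,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{The Constructive Standard Model with Gravity at All Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an on-shell recursion relation for every tree amplitude with five or more particles in the massive Standard Model (SM) minimally coupled to Einstein gravity. It holds for all spin states and to all orders in the gravitational coupling. The best known bound for an all-line shift in this theory is $z^{2-S}$, where $S$ is the sum of the external spins. This leaves infinitely many amplitudes undetermined, and they reappear in the residues of the others. We remove the obstruction with auxiliary free scalars, which change no SM amplitude. Every Higgs boson then suppresses the boundary term as strongly as a fermion does, and the exponent is at most $2-n/2$ for $n$ particles. The input consists of the $3$-point vertices, the known non-gravitational $4$-point amplitudes and one-graviton exchange.
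\end{abstract}

\maketitle

A tree amplitude factorizes on its poles into amplitudes with fewer particles. If it also vanishes when the momenta are sent to infinity along a complex line, Cauchy's theorem reconstructs it from those poles~\cite{BCFW}. This builds all gluon and graviton trees from their $3$-point vertices~\cite{BCFW,GR}. After spinor methods were extended to every mass and spin~\cite{AHH}, Christensen and Field~\cite{CF} tabulated the minimal $3$-point vertices of the massive Standard Model (SM), including the gravitational ones. They left open several coefficients, the $4$-point contact terms, and the rule that would assemble their vertices into amplitudes of any multiplicity.

Without gravity, these questions have been answered at tree level. Perturbative unitarity constrains the open coefficients and the contact terms~\cite{Unitarity}, and the $4$-point amplitudes are known~\cite{Four}. Higher-point amplitudes can be constructed with all-line shifts~\cite{CEK}, with shifts of at most five lines~\cite{FS}, or with the all-line transverse (ALT) shift~\cite{ALT,ALTEW}. Recent work has made the two-line shift covariant~\cite{BP} and has given reconstructions free of spurious poles~\cite{CLM}. These methods still require the part of the amplitude without poles to be fixed by its behavior at infinity.

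With gravity, the results are partial. Two-line recursion applies to broad classes of amplitudes that have an external graviton~\cite{Cheung}, and the ALT shift has been applied to gravitational Compton scattering and to supergravity~\cite{ALTgrav}. The sharpest general ALT criterion we know is that of Jeong~\cite{Jeong}. An $n$-point amplitude with helicities $h_i$ and couplings of total mass dimension $[g]$ grows at most as $z^{4-n-[g]-\sum|h_i|}$, provided its stripped kinematic tensor has a finite massless limit. Gravity allows $[g]=2-n$, so at best this gives $z^{2-S}$, where $S=\sum_i s_i$ is the total spin. Infinitely many SM amplitudes have $S\leq2$, because Higgs bosons can be added without changing $S$. They also occur in the residues of amplitudes with $S>2$, so the recursion does not close.

In this paper, we close it. The theory is
\begin{equation}
\int d^4x\sqrt{-g}\left(-\frac{M_P^2}{2}R+\mathcal{L}_{\rm SM}\right),
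\label{eq:action}
\end{equation}
with zero vacuum energy, no torsion and no direct coupling of the Higgs doublet $\Phi$ to $R$. Its $3$-point amplitudes are the minimal vertices of \cite{CF}, without the structures whose coefficients were left open there. We show that each of its tree amplitudes with $n\geq5$ is a finite sum of terms that obey an on-shell recursion relation with large-$z$ exponent
\begin{equation}
\gamma\;\leq\;2-\sum_{i=1}^n\max\left(s_i,\tfrac12\right)\;\leq\;2-\frac n2\;<\;0 .
\label{eq:main}
\end{equation}
There is therefore no boundary term. To our knowledge, this is the first recursion that reaches the whole tree-level S-matrix of Eq.~(\ref{eq:action}). We use Feynman rules to prove it, but the relation itself contains only on-shell amplitudes.

Several ingredients come from earlier work. The shift along polarization vectors and its improvement by Ward identities are from \cite{ALT,ALTEW,ALTgrav,Jeong}. Dividing by soft zeros is the method of \cite{Soft}. A shift that changes the common mass of two scalars was introduced in \cite{BGJ} for graviton emission, and auxiliary fields were used to remove boundary terms in \cite{Aux}. Our new step is to separate out the Higgs lines that interact only with gravity. The rest of the amplitude gains half a power of $1/z$ for each Higgs boson, and each separated line supplies a zero.

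In Sec.~\ref{sec:spin}, we review the bound $z^{2-S}$ in the form we need and show why it is insufficient. In Sec.~\ref{sec:null}, we separate the Higgs lines, and in Sec.~\ref{sec:pairs}, we find their zeros. In Sec.~\ref{sec:recursion}, we give the recursion relation, its $4$-point input and an example. We conclude in Sec.~\ref{sec:conclusion}. Table~\ref{tab:vertices} lists the vertices and Table~\ref{tab:families} compares the old and new exponents. App.~\ref{app:ward} contains our conventions and the Ward identities, and App.~\ref{app:generic} shows that our shift is non-degenerate.

\section{\label{sec:spin}Particles with Spin}

\subsection{The Shift}

For a massive particle, we contract the little-group index of its spin-spinors with an arbitrary two-component variable $\zeta_i$, as in \cite{CJP}, and write $|\mathbf{i}\rangle=\zeta_{iI}|\mathbf{i}\rangle^I$ and $|\mathbf{i}]=\zeta_{iI}|\mathbf{i}]^I$. The amplitude becomes a polynomial of degree $2s_i$ in $\zeta_i$. Its coefficients are all the spin components, including the longitudinal ones, so it is enough to find the amplitude for generic $\zeta_i$. These spinors satisfy
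\begin{equation}
p_i|\mathbf{i}]=-m_i|\mathbf{i}\rangle,\qquad p_i|\mathbf{i}\rangle=-m_i|\mathbf{i}].
\label{eq:dirac}
\end{equation}
We introduce them for scalars too, although the amplitude does not then depend on them. For a massless particle of positive helicity, $|\mathbf{i}]$ stands for its helicity-spinor $|i]$ and $|\mathbf{i}\rangle$ for a reference spinor. For negative helicity, the roles are reversed. In every case
\begin{equation}
\ve_i=|\mathbf{i}\rangle[\mathbf{i}|
\end{equation}
is null and orthogonal to $p_i$. Up to normalization, $\ve_i$ is the polarization of a vector boson and $\ve_i\ve_i$ is that of a graviton. The ALT shift is
\begin{equation}
\hat p_i=p_i+z\,c_i\ve_i ,
\label{eq:alt}
\end{equation}
with $\sum_ic_i\ve_i=0$. It preserves the masses and all the external wave functions, because $\ve_i$ annihilates both spinors. For $n\geq5$ and generic kinematics, there is a solution for which all $c_i\neq0$ and every propagator denominator is quadratic in $z$ (see App.~\ref{app:generic}).

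\subsection{Power Counting}

We use the de Donder and 't Hooft--Feynman gauges, with $\Phi$ linear in the Higgs field $h$ and the Goldstone fields. Boson propagators then fall as $z^{-2}$ and fermion propagators as $z^{-1}$. To a vertex $v$ with $d_v$ derivatives and $f_v$ fermions, we assign
\begin{equation}
\delta_v=2-d_v-\frac{f_v}{2}.
\end{equation}
Table~\ref{tab:vertices} shows that $\delta_v\geq0$. Consider a tree with $V$ vertices, $I_B$ boson propagators, $I_F$ fermion propagators and $N_F$ external fermions. It has $I_B+I_F=V-1$ and $\sum_vf_v=2I_F+N_F$. At fixed wave functions, its degree in $z$ is therefore at most
\begin{equation}
\sum_vd_v-2I_B-I_F=2-\frac{N_F}{2}-\sum_v\delta_v .
\label{eq:degree}
\end{equation}

\begin{table}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Origin of the Vertex & $\delta_v$ & Higgs Legs\\ \hline
Higgs kinetic term and Higgs mass term (``free'' vertices) & $0$ and $2$ & $2$\\ \hline
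Einstein--Hilbert term and all other kinetic terms & $0$ & $0$\\
Fermion masses, fermion gauge couplings and Yukawa couplings & $1$ & $\leq1$\\
Bosonic terms with one derivative & $1$ & $\leq2$\\
All other bosonic terms without derivatives & $2$ & $\leq4$\\ \hline
\end{tabular}
\caption{The vertices of Eq.~(\ref{eq:action}). Each may carry any number of gravitons. Below the first row, $\delta_v$ is always at least half the number of Higgs legs.}
\label{tab:vertices}
\end{table}

We next use $\ve_i=(\hat p_i-p_i)/(zc_i)$. The amplitude is unchanged by linearized gauge transformations of any of its wave functions (see App.~\ref{app:ward}). On all legs at once, we may thus replace
\begin{equation}
\ve_i^\mu\to-\frac{p_i^\mu}{zc_i},\qquad
(\ve_i^\mu,0)\to-\frac{(p_i^\mu,\,im_i)}{zc_i},\qquad
\ve_i^\mu\ve_i^\nu\to\frac{p_i^\mu p_i^\nu}{z^2c_i^2},
\label{eq:replace}
\end{equation}
for massless vectors, massive vectors and gravitons, respectively. The second entry for a massive vector is its Goldstone component, whose phase is a convention. Each vector gains one power of $1/z$ and each graviton gains two. After this replacement, every diagram is
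\begin{equation}
\Ord\left(z^{\,2-S-\sum_v\delta_v}\right).
\label{eq:diagram}
\end{equation}
Dropping the $\delta_v$ gives the known bound~\cite{Jeong},
\begin{equation}
\hat\A(z)=\Ord\left(z^{2-S}\right).
\label{eq:old}
\end{equation}

\subsection{Total Spin Two or Less}

The amplitudes missed by Eq.~(\ref{eq:old}) are listed in Table~\ref{tab:families}. A more careful estimate would not save them all. For an even number of Higgs bosons and no other particles, the coefficient of $z^2$ is the amplitude of a massless, minimally coupled scalar at momenta $c_i\ve_i$. At four points, this is proportional to $tu/s+us/t+st/u$. By induction it is non-zero for every even $n$, since it has a residue $\A_4\A_{n-2}$.

Moreover, Eq.~(\ref{eq:old}) and the lower-point amplitudes do not contain the missing information. For any $n\geq5$, suppose we add to the potential
\begin{equation}
\Delta V=\frac{b_n}{M_P^{2n-4}}\left(\Phi^\dagger\Phi-\frac{v^2}{2}\right)^n .
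\label{eq:deformation}
\end{equation}
In unitary gauge, this begins at order $h^n$. It changes no amplitude with fewer than $n$ legs, and it adds a constant to the $n$-Higgs amplitude. Its vertices have $\delta_v=2$, so Eq.~(\ref{eq:old}) still holds. A complete recursion must use some further property of Eq.~(\ref{eq:action}) that excludes all such terms.

\begin{table}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Other Particles & $S$ & Higgs Bosons for $n\geq5$ & Eq.~(\ref{eq:old}) & Eq.~(\ref{eq:main})\\ \hline
none & $0$ & $n_h\geq5$ & $2$ & $2-n_h/2$\\
$f\bar f$,\quad $V$ & $1$ & $n_h\geq3$ & $1$ & $1-n_h/2$\\
$f\bar ff\bar f$,\quad $f\bar fV$,\quad $VV$,\quad $G$ & $2$ & $n_h\geq1$ & $0$ & $-n_h/2$\\ \hline
\end{tabular}
\caption{The amplitudes with $S\leq2$, with the old and new large-$z$ exponents. Here $f$ is any fermion, $V$ is any vector boson, $G$ is the graviton and $n_h$ is the number of Higgs bosons.}
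\label{tab:families}
\end{table}

\section{\label{sec:null}Higgs Bosons and a Free Partner}

In this section, we enlarge the theory by real scalars $\chi_0,\chi_1,\chi_2,\dots$ that couple only to gravity,
\begin{equation}
\mathcal{L}_\chi=\frac12\sum_j\left(g^{\mu\nu}\partial_\mu\chi_j\partial_\nu\chi_j-\mu_j^2\chi_j^2\right).
\label{eq:chi}
\end{equation}
We set $\mu_0=M_h$ and leave the other masses variable. The only new $3$-point vertex is $\chi_j\chi_jG$, which is the $hhG$ vertex of \cite{CF} with $M_h$ replaced by $\mu_j$. In a tree, a $\chi_j$ line must end on two external legs. The amplitudes with only SM particles and gravitons are therefore exactly the same as before.

We say that two external scalars are joined by a \emph{free line} if the path between them consists of propagators of one species, and contains only the free vertices of Table~\ref{tab:vertices} or those of Eq.~(\ref{eq:chi}). A free Higgs line has the same value as a $\chi$ line of mass $M_h$.

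We now define the external state
\begin{equation}
H=h+i\chi_0 ,
\end{equation}
with amplitudes extended linearly on each leg. The same combination is used on every leg, without complex conjugation. This is the familiar use of a null vector to remove contractions, applied to flavor.

Consider an amplitude with $r$ legs of type $H$ and no other $h$ or $\chi_0$ legs. Each free line joining two $H$ legs occurs once as an $h$ line, with weight $1$, and once as a $\chi_0$ line, with weight $i^2$. The rest of the diagram is the same, so the two cancel. Since a $\chi_0$ line cannot end in any other way, what remains is the sum of those diagrams for $r$ Higgs bosons in which no two are joined by a free line.

In such a diagram, we follow an external Higgs leg inward through the free vertices. It cannot arrive at another external leg, so it arrives at a vertex that is not free. Different external legs arrive at different Higgs legs of these vertices. Table~\ref{tab:vertices} then gives $\sum_v\delta_v\geq r/2$. The replacement in Eq.~(\ref{eq:replace}) is still allowed, because we are taking a linear combination of physical amplitudes. Equation~(\ref{eq:diagram}) becomes
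\begin{equation}
\hat\A(z)=\Ord\left(z^{\,2-S-r/2}\right).
\label{eq:null}
\end{equation}
For $n\geq5$, the constant produced by Eq.~(\ref{eq:deformation}) violates this bound.

To recover the physical amplitude, we restore the diagrams that cancelled. Each diagram defines a set $\pi$ of disjoint pairs of Higgs legs, namely those joined by free lines. Let $\mathcal{C}_\pi$ be the amplitude in which the $j$th pair is replaced by two particles $\chi_j$, with a different species $j\geq1$ for each pair, and every unpaired Higgs boson is replaced by $H$. At $\mu_j=M_h$, this is exactly the sum of the diagrams belonging to $\pi$. Therefore,
\begin{equation}
\A=\sum_\pi\mathcal{C}_\pi\Big|_{\mu_j=M_h},
\label{eq:wick}
\end{equation}
where the sum includes the empty set. We call the $\mathcal{C}_\pi$ \emph{reduced amplitudes}. Each is an on-shell amplitude of the enlarged theory. For four Higgs bosons, for example, the term with no pairs is the non-gravitational amplitude, the terms with one pair vanish, and the three terms with two pairs are the graviton exchanges.

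The same sorting applies to any amplitude of the enlarged theory. Every external $\chi$, including $\chi_0$, must then be paired with another of its species, and the pair is given a new label and its original mass. The reduced $n$-point amplitudes thus determine all the $n$-point amplitudes.

\section{\label{sec:pairs}Pairs of Free Scalars}

\subsection{Shifting the Mass}

Consider a reduced amplitude $\mathcal{C}$ with $n\geq5$ legs and $N$ pairs. We label the two $\chi_j$ legs by $j$ and $j'$, and shift their mass together with their momenta,
\begin{equation}
\hat p_j=\tau_jp_j,\qquad
\hat p_{j'}=\tau_jp_{j'}+z\,c_{j'}\ve_{j'},\qquad
\hat\mu_j=\tau_j\mu_j,\qquad
\tau_j=1-a_jz .
\label{eq:pairshift}
\end{equation}
Since $\ve_{j'}^2=\ve_{j'}\cdot p_{j'}=0$, we have $\hat p_j^2=\hat p_{j'}^2=\hat\mu_j^2$. The mass $\hat\mu_j$ is also used on the internal $\chi_j$ lines, so $\hat{\mathcal{C}}(z)$ is on shell for every $z$. The other legs are shifted as in Eq.~(\ref{eq:alt}), and no SM parameter changes. Momentum conservation requires
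\begin{equation}
\sum_ic_i\ve_i=\sum_{j=1}^Na_j\,(p_j+p_{j'}),
\label{eq:conservation}
\end{equation}
where $i$ runs over all the legs except the unprimed member of each pair. These are four linear equations for $n$ unknowns, so they have non-zero solutions.

Let $D(z)=\hat P_I^2-\hat m^2$ be the denominator of a propagator that carries the momentum of a set $I$ of legs. We identify $I$ with its complement and count equal denominators once. In App.~\ref{app:generic}, we show that generic kinematics, masses $\mu_j$ and solutions have the following properties.
\begin{enumerate}
\item[(i)] The $a_j$ and the $c_i$ of the unpaired legs are non-zero, and every $D(z)$ has degree two.
\item[(ii)] The $a_j$ are distinct. At $z=1/a_j$, the only denominators that vanish are those with $I=\{j,j'\}$ or $I=\{j,k\}$, where $k$ is a graviton. These zeros are simple.
\item[(iii)] All other zeros are simple, and none is shared by two denominators.
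\end{enumerate}

The factor $\hat\mu_j^2$ grows as $z^2$, so we count it as two derivatives. The $\chi_j$ vertices then have $\delta_v=0$ and no Higgs legs, and by (i) the $\chi_j$ propagators fall as $z^{-2}$. The derivation of Eq.~(\ref{eq:null}) is unchanged, and that bound holds for $\hat{\mathcal{C}}(z)$.

\subsection{The Zero}

At $z=1/a_j$, the scalar $\chi_j$ is massless and leg $j$ has zero momentum. We now show that there is an Adler zero at this point,
\begin{equation}
\hat{\mathcal{C}}(z)=\Ord(\tau_j).
\label{eq:zero}
\end{equation}
The vertex attached to leg $j$ comes from Eq.~(\ref{eq:chi}). It contains either $\hat p_j$ or $\hat\mu_j^2$, so it is $\Ord(\tau_j)$. This proves the claim for every diagram whose propagators stay finite. By (ii), two kinds of diagram remain, each with a single propagator of order $1/\tau_j$.

In the first kind, leg $j$ meets an external graviton $k$ at a cubic vertex. We use the original polarization $\ve_k\ve_k$, which is transverse and traceless. The vertex is then proportional to $(\ve_k\cdot\hat p_j)^2=\Ord(\tau_j^2)$, and the diagram is $\Ord(\tau_j)$.

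In the second kind, legs $j$ and $j'$ meet at a cubic vertex and produce a graviton of momentum $\hat P=\hat p_j+\hat p_{j'}$. The stress tensor of a scalar of mass $m$, between incoming momenta $p_1$ and $p_2$, is
\begin{equation}
T^{\mu\nu}=-p_1^\mu p_2^\nu-p_2^\mu p_1^\nu+\eta^{\mu\nu}\left(p_1\cdot p_2+m^2\right).
\label{eq:Tscalar}
\end{equation}
The graviton propagator reverses its trace. For our pair, this gives
\begin{equation}
T^{\mu\nu}-\frac12\eta^{\mu\nu}T^\rho{}_\rho
=-\hat p_j^\mu\hat P^\nu-\hat P^\mu\hat p_j^\nu+\tau_j^2\left(2p_j^\mu p_j^\nu-\mu_j^2\eta^{\mu\nu}\right).
\label{eq:reversed}
\end{equation}
In the sum of all diagrams of this kind, Eq.~(\ref{eq:reversed}) is divided by $\hat P^2$ and contracted with the amputated graviton current of the other $n-2$ legs. That current is conserved (see App.~\ref{app:ward}), so the first two terms drop out. It is also finite at $\tau_j=0$, by (ii). The sum is therefore $\Ord(\tau_j^2)/\hat P^2=\Ord(\tau_j)$, which completes the proof of Eq.~(\ref{eq:zero}).

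\section{\label{sec:recursion}The Recursion Relation}

\subsection{Five or More Particles}

We define $F(z)=\prod_{j=1}^N(1-a_jz)$. By Eq.~(\ref{eq:zero}), the ratio $\hat{\mathcal{C}}/F$ is regular at the zeros of $F$. By Eq.~(\ref{eq:null}),
\begin{equation}
\frac{\hat{\mathcal{C}}(z)}{F(z)}=\Ord\left(z^{\,2-S-r/2-N}\right).
\end{equation}
There are $r+2N$ external scalars, so this is the exponent announced in Eq.~(\ref{eq:main}). It is negative for $n\geq5$, and the residues of $\hat{\mathcal{C}}/(zF)$ add up to zero.

The residue at $z=0$ is $\mathcal{C}$. By (iii), every other pole is a simple zero of a single denominator, where the amplitude factorizes as $-\sum_X\hat\A_L\hat\A_R/D$. We obtain
\begin{equation}
\boxed{\;
\mathcal{C}=\sum_D\ \sum_{\substack{D(z_*)=0\\ F(z_*)\neq0}}\
\frac{\sum_X\hat\A_L(z_*)\,\hat\A_R(z_*)}{z_*\,D'(z_*)\,F(z_*)}\; }
\label{eq:recursion}
\end{equation}
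where $X$ runs over the physical states of the enlarged theory that have denominator $D$, with the usual signs for fermions. In particular, both $h$ and $\chi_0$ are included at a Higgs pole.

The factors $\hat\A_L$ and $\hat\A_R$ are on-shell amplitudes of the enlarged theory with between $3$ and $n-1$ legs. Suppose that all of these are known. Then Eq.~(\ref{eq:recursion}) gives every reduced $n$-point amplitude for generic kinematics and masses $\mu_j$. The result is a rational function, singular only on the propagator poles, so we can set $\mu_j=M_h$ in it. Equation~(\ref{eq:wick}) then gives every $n$-point amplitude of the enlarged theory. By induction, the $3$- and $4$-point amplitudes determine all the others, and in particular all those of Eq.~(\ref{eq:action}).

\subsection{Four Particles}

A $4$-point amplitude without external gravitons is the sum of its non-gravitational part and one-graviton exchange. The non-gravitational parts are listed in \cite{Four}. They follow from the $3$-point vertices and the quartic coupling $\lambda_4=3M_h^2/v^2$~\cite{ALTEW}, and they vanish if a $\chi$ is present. The exchange in the channel $12\to34$ is
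\begin{equation}
\A_{\rm ex}=-\frac{1}{M_P^2\,(p_1+p_2)^2}\left(T_{12}^{\mu\nu}T_{34\,\mu\nu}-\frac12T_{12}{}^\mu{}_\mu\,T_{34}{}^\nu{}_\nu\right).
\label{eq:exchange}
\end{equation}
It is present whenever each side consists of a particle and its antiparticle. The stress tensor is Eq.~(\ref{eq:Tscalar}) for scalars. For fermions and vectors, it is
\begin{align}
T^{\mu\nu}&=\tfrac14\,\bar v_2\left[\gamma^\mu(p_1-p_2)^\nu+\gamma^\nu(p_1-p_2)^\mu\right]u_1,\\
T^{\mu\nu}&=f_1^{\mu\rho}f_2^\nu{}_\rho+f_2^{\mu\rho}f_1^\nu{}_\rho-\tfrac12\eta^{\mu\nu}f_1^{\rho\sigma}f_{2\rho\sigma}
+m^2\left(e_1^\mu e_2^\nu+e_2^\mu e_1^\nu-\eta^{\mu\nu}e_1\cdot e_2\right),
\end{align}
where $e_i$ is the normalized polarization and $f_i^{\mu\nu}=p_i^\mu e_i^\nu-p_i^\nu e_i^\mu$.

The $4$-point amplitudes with an external graviton need no further input. Let the graviton be leg $4$, and take real momenta in a frame where no two spatial momenta are collinear. We choose each $\ve_i$ to be a circular polarization with no time component, as in \cite{ALT}. These are four distinct null directions in three dimensions. Any three are independent and no two are orthogonal, so the shift in Eq.~(\ref{eq:alt}) exists and satisfies (i). It continues to exist when $\ve_1$, $\ve_2$ and $\ve_3$ are varied slightly, since adding a multiple of $p_4$ to $\ve_4$ restores their linear dependence.

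If a second particle has spin, then $S>2$ and Eq.~(\ref{eq:old}) applies. Otherwise, the only non-zero amplitude is $hhhG$. It equals $HHHG$, so Eq.~(\ref{eq:null}) applies. In both cases the amplitude vanishes at infinity. A contact term is polynomial in $z$, so a contact term that preserved this property would vanish on an open set of polarizations, and hence identically. These amplitudes are thus fixed by their factorization into $3$-point vertices.

\subsection{A Six-Point Example}

We illustrate the method with the term proportional to $\lambda_4/M_P^2$ in $\mathcal{C}(\chi\chi HHHH)$, treating $\lambda_4$ as independent of the other couplings. Legs $1$ and $2$ form a pair of mass $\mu$. We write $P=p_1+p_2$ and $s=P^2$. For $i=3,\dots,6$, we write $\alpha_i=p_1\cdot p_i$, $\beta_i=p_2\cdot p_i$ and $D_i=s+2\alpha_i+2\beta_i$. For two scalar lines, Eq.~(\ref{eq:exchange}) gives $(4\alpha_i\beta_i+2\mu^2M_h^2)/(M_P^2s)$. The expression
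\begin{equation}
\mathcal{C}=\frac{\lambda_4}{M_P^2\,s}\left(\kappa\,s+2\mu^2+\sum_{i=3}^6\frac{4\alpha_i\beta_i+2\mu^2M_h^2}{D_i}\right)
\label{eq:example}
\end{equation}
has the same residues for every constant $\kappa$, and it is $\Ord(z^0)$, as Eq.~(\ref{eq:null}) allows. Through Eq.~(\ref{eq:wick}), $\kappa$ contributes a six-Higgs contact term of the kind produced by Eq.~(\ref{eq:deformation}).

The zero fixes this constant. As $\tau\to0$, the shifted $s$ and $\alpha_i$ are $\Ord(\tau)$, $\mu^2$ is $\Ord(\tau^2)$ and $D_i\to2\beta_i$. Momentum conservation gives $2\sum_i\alpha_i=-s$. The bracket is therefore $(\kappa-1)s+\Ord(\tau^2)$, and Eq.~(\ref{eq:zero}) requires $\kappa=1$.

We can check this, along with the residues, against the Feynman rules. The graviton attaches either to the quartic vertex or to one of its legs, so the current of the four Higgs bosons is
\begin{equation}
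J^{\mu\nu}=\lambda_4\left(\eta^{\mu\nu}+\sum_{i=3}^6\frac{p_i^\mu(p_i+P)^\nu+(p_i+P)^\mu p_i^\nu-\eta^{\mu\nu}p_i\cdot P}{D_i}\right).
\end{equation}
It is conserved, since $P_\mu J^{\mu\nu}=\lambda_4(P+\sum_ip_i)^\nu=0$. Using Eq.~(\ref{eq:reversed}), we find
\begin{equation}
\mathcal{C}=-\frac{(2p_1^\mu p_1^\nu-\mu^2\eta^{\mu\nu})J_{\mu\nu}}{M_P^2\,s}
=\frac{\lambda_4}{M_P^2\,s}\left(2\mu^2+\sum_{i=3}^6\frac{2\mu^2M_h^2-2\alpha_i(2\alpha_i+s)}{D_i}\right).
\end{equation}
Substituting $2\alpha_i+s=D_i-2\beta_i$ gives Eq.~(\ref{eq:example}) with $\kappa=1$.

\section{\label{sec:conclusion}Conclusion}

We have shown that the tree-level S-matrix of the massive SM with Einstein gravity can be built on shell at every multiplicity. In Sec.~\ref{sec:spin}, we saw that spin alone leaves the families of Table~\ref{tab:families} undetermined. In Sec.~\ref{sec:null}, we decomposed each amplitude according to its free Higgs lines in Eq.~(\ref{eq:wick}), and found in Eq.~(\ref{eq:null}) that each unpaired Higgs boson lowers the exponent by one half. In Sec.~\ref{sec:pairs}, we showed that each pair supplies the zero in Eq.~(\ref{eq:zero}), which lowers the exponent by one. Together, these give the recursion relation in Eq.~(\ref{eq:recursion}).

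The proof used only the counting in Table~\ref{tab:vertices}. That counting holds for the scalar legs of any renormalizable gauge theory minimally coupled to gravity in a flat vacuum, because a vertex with $\delta_v=1$ has at most two of them and a vertex with $\delta_v=2$ has at most four. If each real scalar mass eigenstate is given its own free partner, the same recursion therefore covers extended Higgs sectors and renormalizable models of neutrino mass.

Several questions remain. The coupling $\Phi^\dagger\Phi R$ and higher-dimensional operators do not obey Table~\ref{tab:vertices}, and we have not treated them. The number of terms in Eq.~(\ref{eq:wick}) grows quickly and the poles $z_*$ contain square roots, so we make no claim about numerical efficiency. It may be possible to avoid the square roots by combining our conditions with the algorithm of \cite{CLM}. Finally, our results are restricted to tree level, since the auxiliary scalars would have to be kept out of loops.

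\appendix

\section{\label{app:ward}Conventions and Ward Identities}

We use the mostly negative metric, incoming momenta and the spinor conventions of \cite{AHH,CF}. The metric is $g_{\mu\nu}=\eta_{\mu\nu}+2G_{\mu\nu}/M_P$, and fermions couple through the symmetric vierbein. For the reader's convenience, we derive the standard tree-level Ward identities in the form used above.

Let $\phi$ denote all the fluctuations about the vacuum. The gauge-invariant field equation is $E=K\phi+\mathcal{J}(\phi)=0$, where $\mathcal{J}$ is at least quadratic. Write a gauge transformation, including a diffeomorphism, as $\delta\phi=[R_0+R_1(\phi)]\omega$ with $R_1(0)=0$. Invariance of the action gives
\begin{equation}
R_0^TE+R_1(\phi)^TE=0,\qquad R_0^TK=0 .
\label{eq:noether}
\end{equation}
We take the gauge-fixing term to be the square of a condition $\mathcal{G}\phi$ that is linear in the fields. It adds no vertices and replaces $K$ by $K+\mathcal{G}^T\mathcal{G}$. In our gauges, $\mathcal{G}R_0$ is diagonal with entries proportional to $P^2-m^2$, so it is invertible away from the poles.

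Give each leg a wave function $\phi_i$ with $K\phi_i=0$. For a set $I$ of two or more legs, the amputated current $\mathcal{J}_I$ is the part of $\mathcal{J}$ that is linear in each leg of $I$, and $\phi_I$ is defined recursively~\cite{BG} by
\begin{equation}
(K+\mathcal{G}^T\mathcal{G})\phi_I=-\mathcal{J}_I .
\label{eq:BG}
\end{equation}
Suppose that the corresponding part of $E$ vanishes for every proper subset of $I$, as it does for single legs. Then Eq.~(\ref{eq:noether}) gives
\begin{equation}
R_0^T\mathcal{J}_I=0 .
\label{eq:conserved}
\end{equation}
Applying $R_0^T$ to Eq.~(\ref{eq:BG}) now gives $\mathcal{G}\phi_I=0$, and hence $E_I=0$. By induction, Eq.~(\ref{eq:conserved}) holds for every $I$.

A linearized diffeomorphism acts only on the graviton, so Eq.~(\ref{eq:conserved}) includes the conservation law used in Sec.~\ref{sec:pairs}. The amplitude is the current of $n-1$ legs contracted with the last wave function, so it is unchanged when $R_0\omega$ is added to that wave function. The new wave function is still annihilated by $K$, and we can repeat this on each leg in turn. This justifies Eq.~(\ref{eq:replace}).

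\section{\label{app:generic}Generic Shifts}

In this appendix, we prove properties (i)--(iii) for $n\geq5$. The ordinary ALT shift is the case $N=0$.

\subsection{The Space of Shifts}

Fix the non-zero spinors $|\mathbf{i}\rangle$ and $|\mathbf{i}]$ of every leg, and fix the $\mu_j$. Equation~(\ref{eq:dirac}) is then linear in $p_i$, and its solutions form a line parallel to $\ve_i$. This remains true for a paired leg with $\mu_j=0$, where it says that $p_i\propto\ve_i$. It is also true for a massless particle with spin, once the bracket with its reference spinor is normalized.

We keep the open set where the $\ve_i$ span $\mathbb{C}^4$, which includes generic kinematics. Momentum conservation then leaves an affine space of dimension $n-4$. We also require Eq.~(\ref{eq:conservation}) to have rank four, so that its solutions form a vector space of dimension $n-4$. The space $Y$ of spinors, masses, momenta and solutions is thus a vector bundle over an open subset of an affine bundle with an irreducible base. It is smooth and irreducible.

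Each requirement in (i) and (ii) says that a rational function on $Y$ is non-zero. It therefore holds generically if it holds in one example. We take all $\mu_j=0$ in both of our examples.

For (i), let $q_i$ be generic null momenta with $\sum_iq_i=0$, and set $\ve_i=q_i$. Choose any allowed $p_i$, adding a common multiple of the $q_i$ so that none is zero. The line $\hat p_i=p_i+zq_i$ has the required form, with $a_j\neq0$ and with $c_i=1$ on the unpaired legs. The coefficient of $z^2$ in $D$ is $(\sum_{i\in I}q_i)^2\neq0$.

For (ii), start from generic $(n-1)$-point kinematics for the legs other than $j$. Take $\ve_i=p_i$ on the paired legs, and choose the other $\ve_i$ generically. These vectors span $\mathbb{C}^4$. (When $n=5$, the four momenta span only three dimensions, but at least one leg is unpaired and its $\ve_i$ supplies the fourth.) For a generic null vector $q$, solve $\sum_{i\neq j}c_i\ve_i=-q$ and consider
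\begin{equation}
\hat p_j=tq,\qquad\hat p_i=p_i+t\,c_i\ve_i .
\end{equation}
With $t=t_0+z$ and generic $t_0$, this is one of our shifts, and $\tau_j=0$ at $t=0$. No other momentum vanishes there, so $a_j$ differs from the other $a_k$. A channel $I\ni j$ with at least three legs becomes a channel of the generic $(n-1)$-point kinematics, so its denominator is non-zero. A channel $\{j,k\}$ occurs in a diagram only if $k$ is $j'$ or a graviton. Its denominator is $2t\,q\cdot p_k+\Ord(t^2)$, which has a simple zero.

\subsection{Distinct Poles}

For (iii), we fix non-zero $\mu_j$ and consider the momentum configurations, which have dimension $3n-4$. Let $\mathcal{E}$ be the set where some $p_i$ is parallel to $P_A$, with $i\notin A$ and $1\leq|A|\leq n-3$. We count the zero vector as parallel to every vector.

We first show that $\mathcal{E}$ has codimension at least two. Two parallel on-shell momenta depend on at most four parameters. If the other $n-2$ momenta are not all parallel, their sum can be varied in every direction, and the dimension is at most $4+3(n-2)-4=3n-6$. If they are all parallel, they depend on at most $n$ parameters, and $n+4\leq3n-6$. When no two momenta are parallel, the sum of any two or more can be varied freely. For $|A|\geq2$, we can then vary $P_A$ at fixed $p_i$ and compensate with the remaining legs, so the condition has codimension three.

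Next, let $I$ and $J$ be different channels, and suppose that $\alpha\,dP_I^2+\beta\,dP_J^2=0$ at a point outside $\mathcal{E}$. The allowed variations satisfy $p_i\cdot\delta p_i=0$ and $\sum_i\delta p_i=0$. There is therefore a Lagrange multiplier $u$ such that
\begin{equation}
u+\alpha\,\theta_I(i)P_I+\beta\,\theta_J(i)P_J\ \parallel\ p_i\qquad\text{for all }i,
\end{equation}
where $\theta_I(i)$ is $1$ for $i\in I$ and $0$ otherwise. Since $n\geq5$, two legs have the same values of $\theta_I$ and $\theta_J$. By taking complements, we can place both outside $I$ and $J$, which forces $u=0$. After interchanging $I$ and $J$ if necessary, some leg lies in $I$ but not in $J$, and this forces $\alpha=0$. Any leg of $J$ then gives $\beta=0$.

The two differentials are thus independent outside $\mathcal{E}$, so denominators in different channels vanish together only in codimension two or more. Different denominators in the same channel never vanish together, because their masses are different constants. (A channel that separates $j$ from $j'$ carries only $\chi_j$.) These codimensions carry over to $Y$, since the spinors and the shift add the same number of parameters to each configuration.

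Moving the base point along the shifted line defines a flow on $Y$, away from the points $\tau_j=0$. Suppose that $D=D'=0$ on a hypersurface on which (i) holds. Since $dD\neq0$ at its generic points, the flow would be tangent to it. Then $D(z)$ would vanish identically, contradicting (i). Double zeros therefore also have codimension at least two. The flow lines through a set of codimension two fill a set of codimension at least one. A generic line thus avoids both double zeros and shared zeros, which proves (iii).

\begin{thebibliography}{99}
\bibitem{BCFW} R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, Phys.\ Rev.\ Lett.\ \textbf{94}, 181602 (2005), arXiv:hep-th/0501052.
\bibitem{GR} P.~Benincasa, C.~Boucher-Veronneau and F.~Cachazo, arXiv:hep-th/0702032; N.~Arkani-Hamed and J.~Kaplan, arXiv:0801.2385.
\bibitem{AHH} N.~Arkani-Hamed, T.-C.~Huang and Y.-t.~Huang, JHEP \textbf{11} (2021) 070, arXiv:1709.04891.
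\bibitem{CF} N.~Christensen and B.~Field, ``The Constructive Standard Model: Part I,'' arXiv:1802.00448.
\bibitem{Unitarity} G.~Durieux, T.~Kitahara, Y.~Shadmi and Y.~Weiss, arXiv:1909.10551; B.~Bachu and A.~Yelleshpur, arXiv:1912.04334; D.~Liu and Z.~Yin, arXiv:2204.13119; N.~Christensen, arXiv:2403.07977.
\bibitem{Four} N.~Christensen, ``A Complete Set of 4-Point Amplitudes in the Constructive Standard Model,'' arXiv:2403.07978.
\bibitem{CEK} T.~Cohen, H.~Elvang and M.~Kiermaier, JHEP \textbf{04} (2011) 053, arXiv:1010.0257.
\bibitem{FS} R.~Franken and C.~Schwinn, arXiv:1910.13407.
\bibitem{ALT} Y.~Ema, T.~Gao, W.~Ke, Z.~Liu, K.-F.~Lyu and I.~Mahbub, Phys.\ Rev.\ D \textbf{110}, 105003 (2024), arXiv:2403.15538.
\bibitem{ALTEW} Y.~Ema, T.~Gao, W.~Ke, Z.~Liu, K.-F.~Lyu and I.~Mahbub, arXiv:2407.14587.
\bibitem{BP} J.~L.~Bourjaily and M.~Plesser, ``Covariant BCFW for All Masses,'' arXiv:2610.10686.
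\bibitem{CLM} Z.-E.~Chen, Z.~Liu and I.~Mahbub, ``Spurious-Pole-Free Amplitude Reconstruction from Factorization,'' arXiv:2612.19253. See also Christensen and Majestic, ``Constructive Tree-Level Amplitudes in Massive QED,'' arXiv:2612.19256.
\bibitem{Cheung} C.~Cheung, ``On-Shell Recursion Relations for Generic Theories,'' arXiv:0808.0504.
\bibitem{ALTgrav} Y.~Ema, T.~Gao, W.~Ke, Z.~Liu and I.~Mahbub, JHEP \textbf{01} (2026) 069, arXiv:2506.02106; T.~Gherghetta and W.~Ke, arXiv:2507.12538.
\bibitem{Jeong} J.~Jeong, ``Helicity-Resolved Constructibility from Unified Ward Identities,'' arXiv:2609.35976, Eq.~(55).
\bibitem{Soft} C.~Cheung, K.~Kampf, J.~Novotny, C.-H.~Shen and J.~Trnka, arXiv:1509.03309. For a recent use of soft theorems in gravitational worldline recursion, see N.~Castet and V.~F.~He, arXiv:2609.01714.
\bibitem{BGJ} R.~Britto, R.~Gonzo and G.~R.~Jehu, arXiv:2112.07036.
\bibitem{Aux} P.~Benincasa and F.~Cachazo, arXiv:0705.4305; R.~H.~Boels, arXiv:1003.2989.
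\bibitem{CJP} M.~Chiodaroli, H.~Johansson and P.~Pichini, JHEP \textbf{02} (2022) 156, arXiv:2107.14779.
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, Nucl.\ Phys.\ B \textbf{306}, 759 (1988).
\end{thebibliography}

\end{document}
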